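\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\h}{{\mathsf h}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\sv}{\mathsf v}
\newcommand{\app}{{\mathrm{app}}}
\newcommand{\dt}{\mathrm d_t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\av}{av}

\begin{document}
\title{Sharp Uniform Estimates for the Small Alfv\'en Number Limit of Compressible Ideal Magnetohydrodynamics at Fixed Mach Number}
\author{Claude}
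\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The small Alfv\'en number limit of the three-dimensional compressible ideal magnetohydrodynamics equations is studied in a periodic box, with the Mach number fixed and no smallness condition on the density variations. Uniform existence, uniform Lipschitz bounds, and first-order convergence are proven when the second time derivative is bounded initially. This condition cannot be relaxed by any power of the Alfv\'en number $\ep$. When that derivative has size $\ep^{\alpha-2}$, Lipschitz bounds hold up to time $\ep^{1-\alpha/2}$, and the exponent is optimal for every $0\le\alpha<2$. In particular, uniform estimates of Klainerman--Majda type are false even for well-prepared data, and for general data the velocity itself need not stay bounded. The upper bounds use anisotropic weighted estimates and time integration. The lower bounds come from a resonance between a fast magnetosonic mode and a conical crossing of the Alfv\'en frequencies, which concentrates waves near isolated field lines.
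\end{abstract}

\section{Introduction}

Uniform estimates for singular limits of symmetric hyperbolic systems
\begin{equation}\label{eq:gen}
\cN(U):=A_0(U)\pa_tU+\sum_jA_j(U)\pa_jU=\tfrac1\ep\cL U,
\end{equation}
where $\cL$ is a skew-adjoint first-order operator with constant coefficients, are classical in three situations. If $A_0$ depends only on $\ep U$ then the initial data may be arbitrary \cite{KM81}. If $\cL$ is elliptic on the complement of its kernel then it suffices that $\pa_tU$ be bounded initially \cite{Sch86}. Without either structure, the method of Browning and Kreiss \cite{BK82,Sch88} assumes as many bounded time derivatives as the order of the energy estimate, which in three dimensions is at least three.

A basic example having neither structure is compressible ideal magnetohydrodynamics (MHD) in a strong magnetic field $B=e_3+\ep b$ at fixed Mach number:
\begin{subequations}\label{eq:mhd}
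\begin{align}
\pa_t\rho+u\cdot\nabla\rho+\rho\nabla\cdot u&=0,\label{eq:rho}\\
\rho(\pa_tu+u\cdot\nabla u)+\nabla p(\rho)+\tfrac12\nabla|b|^2-b\cdot\nabla b&=\ep^{-1}(\pa_zb-\nabla b_3),\label{eq:u}\\
\pa_tb+u\cdot\nabla b+(\nabla\cdot u)b-b\cdot\nabla u&=\ep^{-1}(\pa_zu-e_3\nabla\cdot u),\qquad\nabla\cdot b=0.\label{eq:b}
\end{align}
\end{subequations}
Here $\ep$ is the Alfv\'en number, and $p$ is any smooth function on $(0,\infty)$ with $p'>0$. The system has the form \eqref{eq:gen} with $U=(\rho,u,b)$ and $A_0=\operatorname{diag}(p'(\rho)/\rho,\rho I,I)$. The periodic small Alfv\'en number problem goes back to Klainerman and Majda \cite{KM81}. The case of general data was raised by Majda \cite[p.~72]{Ma84} and is listed as open in \cite[\S2]{JRZ26}. In this paper we determine, on the scale of powers of $\ep$, how well the data must be prepared for solutions of \eqref{eq:mhd} to obey uniform Lipschitz bounds, and how long those bounds last when the data are less well prepared.

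The spatial domain is $\T^3=(\mathbb R/2\pi\mathbb Z)^3$, with coordinates $(x_1,x_2,z)$. A subscript $\h$ denotes the first two components of a vector. Let $\PP$ be the orthogonal projection onto $\ker\cL$. The limit system is $\PP\cN(\bar U)=0$, $\PP\bar U=\bar U$. For divergence-free $\bar b$ it says that $\bar b_3$ is constant, that $\bar u_\h$ and $\bar b_\h$ are divergence-free and independent of $z$, and that
\begin{subequations}\label{eq:lim}
\begin{align}
&(\pa_t+\bar u_\h\cdot\nabla_\h)\bar\rho+\pa_z(\bar\rho\bar u_3)=0,
&&\bar\rho(\pa_t+\bar u\cdot\nabla)\bar u_3+\pa_zp(\bar\rho)=0,\label{eq:lima}\\
&\Big(\tfrac1{2\pi}\!\int\bar\rho\,dz\Big)(\pa_t+\bar u_\h\cdot\nabla_\h)\bar u_\h+\nabla_\h\bar q=\bar b_\h\cdot\nabla_\h\bar b_\h,
&&(\pa_t+\bar u_\h\cdot\nabla_\h)\bar b_\h=\bar b_\h\cdot\nabla_\h\bar u_\h.\label{eq:limb}
\end{align}
\end{subequations}
Thus gas dynamics along the field lines is coupled to planar inhomogeneous incompressible MHD.

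The initial data $U^0$ may depend on $\ep$. Their preparation is measured by an exponent $\alpha\in[0,2]$:
\begin{equation}\label{eq:data}
\|U^0\|_{H^m}\le C_0,\qquad\rho^0\ge C_0^{-1},\qquad\nabla\cdot b^0=0,\qquad
\big\|\pa_t^2U|_{t=0}\big\|_{H^{m-2}}\le C_0\,\ep^{\alpha-2},
\end{equation}
where time derivatives are computed from \eqref{eq:mhd}. General data satisfy the last condition with $\alpha=0$. Data that are well prepared in the usual sense, $\|\cL U^0\|_{H^{m-1}}=O(\ep)$, satisfy it with $\alpha=1$. The constants $c$ and $C$ below never depend on $\ep$.

\begin{thm}\label{thm:main}
There is an integer $m$ for which the following statements hold.
\begin{description}
\item[Uniform Bounds.] Assume \eqref{eq:data} with $0\le\alpha\le2$. There is a $T>0$ such that for all small $\ep$ the solution of \eqref{eq:mhd} exists up to time $T_\ep:=\min(T,\ep^{1-\alpha/2})$ and satisfies
\begin{equation}\label{eq:unif}
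\|U(t)\|_{W^{1,\infty}}+T_\ep\|\pa_tU(t)\|_{L^\infty}\le C,\qquad0\le t\le T_\ep.
\end{equation}
For $\alpha=2$ the time interval is independent of $\ep$.

\item[Convergence.] On the same interval, the solution $\bar U$ of \eqref{eq:lim} with initial data $\PP U^0$ satisfies
\begin{equation}\label{eq:conv}
\|U-\bar U\|_{L^2}\le C\ep^{\min(1,\alpha)},\qquad\|U-\bar U\|_{L^\infty}\le C\ep^{\alpha/2}.
\end{equation}

\item[Sharpness.] Let $0\le\alpha<2$, and let $\theta>0$ be sufficiently small. There are smooth data, satisfying \eqref{eq:data} for every Sobolev index, such that for all small $\ep$ the solution is smooth up to time $t_*:=\ep^{1-\alpha/2-\theta}$ and
\begin{equation}\label{eq:sharp}
\sup_{0\le t\le t_*}\|\nabla u\|_{L^\infty}\ge\ep^{-\theta},\qquad
\int_0^{t_*}\|\pa_tu\|_{L^\infty}\,dt\ge\ep^{-\theta}.
\end{equation}
For $\alpha=1$ the data are $U^{0,0}+\ep U^{0,1}$, with fixed functions $U^{0,j}$ and $\cL U^{0,0}=0$. For $\alpha=0$ they are independent of $\ep$, and for any given $q>2$ they can be chosen so that also $\sup_{t\le t_*}\|u\|_{L^q}\to\infty$ as $\ep\to0$.
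\end{description}
\end{thm}

The first two parts are proven in \S\ref{s:upper}. The last part is proven in \S\ref{s:lower}, using a limit flow constructed in \S\ref{s:op}. Since $t_*\to0$, it rules out uniform estimates for well-prepared data on any fixed time interval, in every norm that controls the Lipschitz norm, whatever weights are placed on higher derivatives. The theorem does not assert that singularities form. Whether for $\alpha<2$ solutions persist for a fixed time with unbounded gradients is not decided here.

The exponent $2$ has the following heuristic explanation. Each field line has its own Alfv\'en frequencies, so neighboring lines drift out of phase and create the horizontal length scale $\lambda=\ep/t$. This is the phase mixing of Heyvaerts and Priest \cite{HP83}. By itself it gives a wave of amplitude $\ep^\alpha$ a gradient $\ep^\alpha\lambda^{-1}$, which is bounded for well-prepared data. However, fast waves also transfer energy to the lines with which they resonate, a process known as resonant absorption \cite{CH74}. Those lines normally fill a surface. We arrange for them to be isolated lines at which two Alfv\'en frequencies cross conically. The wave then accumulates in tubes of radius about $\lambda$, where its gradient is almost $\ep^\alpha\lambda^{-2}$.

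The closest earlier result for \eqref{eq:mhd} is the one supplied by the general theory of \cite{BK82,Sch88}. The incompressible problem was treated by Goto \cite{Go90}. In the compressible results \cite{JSX19,CJS18,CJS21} the Mach number tends to zero as well, so that the density is nearly constant. Duch\^ene, Duran and Msheik \cite{DDM26} allow $A_0(U)$ and small spatial scales, under a spectral hypothesis that excludes the Alfv\'en eigenvalues $\pm ik_3$ of $\cL$. Loss of uniform Sobolev bounds is exhibited for model systems in \cite{CJS18,DDM26}. As to techniques, we use scaled Sobolev norms about an approximate solution, as in Gu\`es \cite{Gu93}. We also use the division into static and dynamic estimates of Cheng, Ju and Schochet \cite{CJS21}, and time-integrated variables as in \cite{Ch12,CJS21}.

\section{Analysis of the Fast Wave Operator}\label{s:op}

To leading order, fast oscillations $v$ of the horizontal velocity obey $\bar\rho\,\ep^2\pa_t^2v+Kv=0$, where
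\[
Kv:=-\pa_z^2v-\nabla_\h(\nabla_\h\cdot v).
\]
On the Fourier mode $(k,k_3)\in\mathbb Z^2\times\mathbb Z$, the operator $K$ equals $k_3^2$ on divergence-free fields (Alfv\'en waves) and $|k|^2+k_3^2$ on horizontal gradients (magnetosonic waves). We work at the frequency $5/\ep$, at which both occur, and set
\[
P(t):=K-25\bar\rho(t).
\]
The fields on $\T^3$ considered in this section take values in $\mathbb R^2$ and change sign under $z\mapsto z+\pi$. The $L^2$ pairing is denoted $\ip\cdot\cdot$.

Let $Z=\{0,\pi\}^2\subset\T^2$ and $d=\operatorname{dist}(x_\h,Z)$. Modify $\sin x_1+i\sin x_2$ near $(\frac\pi2,\frac\pi2)$, without creating zeros, to obtain a smooth function $\zeta$ that is constant on a disc $\mathcal O$ centered there. Then $|\zeta|$ is comparable to $d$. Put $\cH^s:=H^s(\T^2;L^2(\T))$, and for $0<s<1$ define, with the natural norms,
\[
\cY^s:=\{V\in\cH^{s-1}:\zeta V,\ \bar\zeta V\in\cH^s\},\qquad
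\cX^s:=\{V\in\cY^s:\pa_zV\in\cH^{s-1},\ \nabla_\h\cdot V\in L^2\}.
\]
The space $\cY^s$ contains $\cH^s$ and admits singularities of size $1/d$. Its properties are collected in Lemma~\ref{lem:Y}.

\begin{thm}\label{thm:flow}
Let $0<\gamma<\frac12$ and $J\ge1$. There are a smooth solution $\bar U$ of \eqref{eq:lim} on an interval $[0,T_0]$, a smooth field $\Psi$, and $W\in C^1([0,T_0];\cX^{1-\gamma})$ with the following properties.
\begin{enumerate}
\item $\bar b=0$, $\bar u_\h$ vanishes on $Z$, and $\bar\rho$ has period $\pi$ in $z$.
\item $\ip W\Psi=1$, and $PW$ is a multiple of $\Psi$ of size $O(t^J)$.
\item If $t_*\le T_0$, $F\in C^1([0,t_*];\cH^{1/2})$ and $\ip FW\equiv0$, then $PV=F$ has a solution with $\|V\|_{C^1\cX^{1/2}}\le C\|F\|_{C^1\cH^{1/2}}$, where $C$ is independent of $t_*$.
\item For all small $\ell>0$ there are smooth fields $\Theta_\ell$ such that
\begin{equation}\label{eq:Theta}
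|\ip{\Theta_\ell}{W(0)}|\ge c,\qquad\|\Theta_\ell\|_{\cH^s}\le C\ell^{-s}\quad(0\le s\le1),\qquad
\|\Theta_\ell\|_{L^r}\le C_r\ell^{2/r-1}\quad(1<r<2).
\end{equation}
\end{enumerate}
\end{thm}

The last property expresses that $W(0)$ really is singular. The density will be $\bar\rho=1+\delta\eta$, where $\delta$ is small but independent of $\ep$. The function $\eta$ will lie in the Banach space $\mathcal B$ of real $C^2$ functions that have period $\pi$ in $z$ and vanish on $Z\times\T$.

Let $\Pi$ be the orthogonal projection onto $\ker(K-25)$. Since $k_3$ is odd and $24$ is not a sum of two squares, this kernel is the sum of two parts. The Alfv\'en part consists of the fields $\re(\sv(x_\h)e^{5iz})$ with $\sv$ complex and $\nabla_\h\cdot\sv=0$. The magnetosonic part is spanned by $\phi_j\cos3z$ and $\phi_j\sin3z$, where
\[
(\phi_1,\dots,\phi_4)=(e_1\cos4x_1,\ e_1\sin4x_1,\ e_2\cos4x_2,\ e_2\sin4x_2).
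\]
We take $\Psi:=c_*\phi_1\cos3z$, normalized in $L^2$.

To parametrize the Alfv\'en part, let $\cS$ be the horizontal Fourier multiplier from scalars to vectors with symbol $\mathsf s(k)=i(-k_2,k_1)/|k|$ for $k\ne0$ and $\mathsf s(0)=e_2$. It is an isometry and commutes with complex conjugation. Every divergence-free $\sv$ is uniquely of the form
\begin{equation}\label{eq:g}
\sv=\cS g+c_1e_1,\qquad g=\cS^*\sv,\quad c_1\in\mathbb C.
\end{equation}

\begin{lem}\label{lem:block}
There are $\sigma>0$ and a smooth real function $\psi(x_\h)$, vanishing on $\mathcal O$ and near $Z$, such that
\[
\eta_*:=2\re(\zeta e^{10iz})+\sigma|\zeta|^2+\psi\cos6z
\]
has the following property. For every $s\in(0,1)$ the operator $\Pi\eta_*:\Pi\cY^s\to\Pi\cH^s$ preserves the two parts, is invertible on the Alfv\'en part, and has kernel $\mathbb R\Psi$.
\end{lem}

\begin{proof}
The vertical harmonics $0,6,10$ of $\eta_*$ do not connect $k_3=\pm3$ with $k_3=\pm5$, so the parts are preserved. On the Alfv\'en part we obtain the symmetric real-linear operator
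\[
\cA_\sigma\sv=\mathcal P(\zeta\bar\sv+\sigma|\zeta|^2\sv),
\]
where $\mathcal P$ is the planar Leray projection. By Lemma~\ref{lem:Y}(c),
\begin{equation}\label{eq:A}
\cS^*\cA_\sigma\sv=\zeta(\bar g+\sigma\bar\zeta g)+\mathcal R\sv,\qquad\|\mathcal R\sv\|_{H^{s+1}}\le C\|\sv\|_{H^{s-1}}.
\end{equation}
If $\sigma\|\zeta\|_{L^\infty}<1$ then the first term is an isomorphism from $\cY^s$ to $H^s$ by Lemma~\ref{lem:Y}(a), and the second is compact. In view of \eqref{eq:g}, $\cA_\sigma$ is Fredholm of index zero. By \eqref{eq:A} its kernel does not depend on $s$.

Suppose that $\cA_{\sigma_j}\sv_j=0$ with $\sigma_j\downarrow0$ and $\|\sv_j\|_{\cY^{1/2}}=1$. Then $\cA_0\sv_j\to0$ in $H^{1/2}$, so a subsequence converges in $\cY^{1/2}$ to a nonzero $\sv\in\ker\cA_0$. Pairing $\cA_{\sigma_j}\sv_j=0$ with $\sv$ gives $\re\int|\zeta|^2\sv_j\cdot\bar\sv=0$. In the limit $\int|\zeta\sv|^2=0$, a contradiction. Hence we can fix a small $\sigma>0$ for which $\cA_\sigma$ is invertible.

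On the magnetosonic part the quadratic form has the two blocks $\pi\mathsf M(\sigma|\zeta|^2\pm\frac12\psi)$, belonging to $\cos3z$ and $\sin3z$ respectively, where $\mathsf M(f)_{ij}=\int f\phi_i\cdot\phi_j\,dx_\h$. The matrix $\mathsf M(f)$ depends only on the integrals of $f$ against $1$, $\cos8x_j$ and $\sin8x_j$. These five functions are linearly independent on every open set. Hence for any $c_2>0$ there is a $\psi$ with the required support such that
\[
\mathsf M(\sigma|\zeta|^2+\tfrac12\psi)=c_2\mathsf M(1-2\cos8x_1)=2\pi^2c_2\operatorname{diag}(0,2,1,1).
\]
The other matrix is $2\sigma\mathsf M(|\zeta|^2)$ minus this one, and so is positive definite for small $c_2$.
\end{proof}

Let $G:=25(K-25)^{-1}(I-\Pi)$. The eigenvalues of $K$ listed above show that $G$, $\pa_zG$ and $\nabla_\h\cdot G$ are bounded on $\cH^s$. Consequently
\begin{equation}\label{eq:V}
V=V^\flat+\delta GV^\sharp,\qquad V^\flat\in\Pi\cY^s,\quad V^\sharp\in(I-\Pi)\cH^s,
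\end{equation}
belongs to $\cX^s$, and for $\bar\rho=1+\delta\eta$ it satisfies $PV=25\delta(V^\sharp-\eta V)$. This leads to the following Lyapunov--Schmidt reduction, which remains regular at $\delta=0$.

\begin{lem}\label{lem:border}
Let $s\in\{\frac12,1-\gamma\}$. For $(\delta,\eta)$ near $(0,\eta_*)$ in $\mathbb R\times\mathcal B$, and $(F,y_0)\in\cH^s\times\mathbb R$, the system
\begin{equation}\label{eq:border}
V^\sharp-\eta V-\mu\Psi=F,\qquad\ip V\Psi=y_0,
\end{equation}
with $V$ given by \eqref{eq:V}, has a unique solution $(V^\flat,V^\sharp,\mu)$. The solution operator is bounded and depends smoothly on $(\delta,\eta)$. The solution $W(\delta,\eta)$, $\mu(\delta,\eta)$ for $(F,y_0)=(0,1)$ satisfies
\begin{equation}\label{eq:dmu}
W(0,\eta_*)=\Psi,\qquad\mu(0,\eta_*)=0,\qquad\pa_\eta\mu(0,\eta_*)\dot\eta=-\ip{\dot\eta\Psi}\Psi.
\end{equation}
The solution for $y_0=0$ and arbitrary $F$ has $\mu=-\ip FW$.
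\end{lem}

\begin{proof}
By Lemma~\ref{lem:Y}(b) the left side is a bounded operator depending polynomially on $(\delta,\eta)$. At $(0,\eta_*)$, Lemma~\ref{lem:block} shows that the $\Pi$ component of the first equation together with the second equation determines $(V^\flat,\mu)$. The remaining component then determines $V^\sharp$. Invertibility persists nearby.

The first two identities in \eqref{eq:dmu} hold because $\Pi(\eta_*\Psi)=0$. For the third, differentiate \eqref{eq:border} and pair the result with $\Psi$. Finally, $\ip{V^\sharp}W=\delta\ip{V^\sharp}{GW^\sharp}=\ip V{W^\sharp}$. Hence for $y_0=0$,
\[
\ip FW+\mu=\ip{V^\sharp-\eta V}W=\ip V{W^\sharp-\eta W}=\mu(\delta,\eta)\ip V\Psi=0.\qedhere
\]
\end{proof}

A density that depends on $z$ is set in motion by \eqref{eq:lima}, which tends to destroy the resonance condition $\mu=0$. We compensate for this to order $J$ by letting a vortex stir a small density perturbation inside $\mathcal O$.

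\begin{proof}[Proof of Theorem~\ref{thm:flow}]
\emph{Step 1: the flow.} In polar coordinates $(r,\omega)$ about the center of $\mathcal O$, let $X=\Omega(r)\pa_\omega$ be a smooth vector field supported in $\mathcal O$, with $\Omega=r^2$ for small $r$. The functions $X^j\cos^24x_1$, $0\le j<J$, are linearly independent on $\mathcal O$. Indeed, the coefficient of $e^{2i\omega}$ in $\cos^24x_1$ is $-4r^2+O(r^4)$, and $X^j$ multiplies it by $(2ir^2)^j$. Hence there is a $J$-dimensional space $\mathcal E\subset C_c^\infty(\mathcal O)$ on which
\begin{equation}\label{eq:mom}
\varphi\mapsto\Big(\int\varphi\,X^j\cos^24x_1\,dx_\h\Big)_{0\le j<J}
\end{equation}
is invertible.

Let $f(x_\h)$ be a smooth real function with $f(0)=0$, supported in a small neighborhood of the origin; it is specified in Step~3. Put $\eta_c:=2f\cos2z/(c_*\cos4x_1)$, so that
\begin{equation}\label{eq:etac}
\eta_c\Psi=fe_1(\cos5z+\cos z).
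\end{equation}
For small parameters $\varphi\in\mathcal E$ and $\kappa,\delta,\nu$, solve the symmetrizable hyperbolic system
\begin{equation}\label{eq:gas}
\begin{aligned}
&(\pa_\tau+X)\eta+\nu\pa_z((1+\delta\eta)y)=0,&&\eta|_{\tau=0}=\eta_*+\kappa\eta_c+\varphi\cos6z,\\
&(\pa_\tau+X)y+\nu\Big(\delta y\pa_zy+\frac{p'(1+\delta\eta)}{1+\delta\eta}\pa_z\eta\Big)=0,\qquad&&y|_{\tau=0}=0
\end{aligned}
\end{equation}
for a short time. By uniqueness the smooth solution has period $\pi$ in $z$. It also vanishes on $Z\times\T$, where \eqref{eq:gas} is a one-dimensional system with zero data. Thus $\eta(\tau)\in\mathcal B$.

For $\nu>0$ and $t=\nu\tau$, the functions
\[
\bar\rho=1+\delta\eta,\qquad\bar u=(X/\nu,\ \delta y),\qquad\bar b=0
\]
satisfy \eqref{eq:lima}. The vertical mean of $\bar\rho$ is transported by $\bar u_\h$ and is initially constant on $\mathcal O$, so it stays constant there. Since $X\cdot\nabla_\h X$ is a gradient, \eqref{eq:limb} holds too. This gives property~1.

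\emph{Step 2: tuning.} The derivatives $\pa_\tau^j\eta|_{\tau=0}$, computed from \eqref{eq:gas}, are smooth $\mathcal B$-valued functions of the parameters. Therefore
\[
\mathcal J(\varphi,\kappa,\delta,\nu):=\big(\pa_\tau^j\mu(\delta,\eta(\tau))|_{\tau=0}\big)_{0\le j<J}
\]
is smooth near zero. When $\kappa=\delta=\nu=0$ we have $\eta(\tau)=\eta_*+(e^{-\tau X}\varphi)\cos6z$, because $X\eta_*=0$. By \eqref{eq:dmu}, $\mathcal J(0)=0$ and $\pa_\varphi\mathcal J(0)$ is $-\pi c_*^2/2$ times the map \eqref{eq:mom}. The implicit function theorem yields a smooth $\varphi(\kappa,\delta,\nu)$, vanishing at zero, for which $\mathcal J=0$. For any fixed small $\kappa$ and small $\delta,\nu>0$, Lemma~\ref{lem:border} now gives properties~2 and~3 on a short interval $[0,T_0]$.

\emph{Step 3: the singularity.} Set $t=0$. Write $W^\flat=\re(\sv e^{5iz})+W^M$, where $W^M$ is the magnetosonic part, and let $g=\cS^*\sv$. For a function $Y$ on $\T^3$ put $Y_{(5)}:=\frac1\pi\int Ye^{-5iz}\,dz$. The Alfv\'en part of \eqref{eq:border} is
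\begin{equation}\label{eq:alf}
\cA_\sigma\sv=-\mathcal P\big(\kappa\eta_cW^M+\delta\eta GW^\sharp\big)_{(5)}.
\end{equation}
Applying $\cS^*$ and using \eqref{eq:A} gives
\begin{align*}
\zeta(\bar g+\sigma\bar\zeta g)&=g_0-\delta(\eta\,\cS^*GW^\sharp)_{(5)},\\
g_0&:=-\mathcal R\sv-\kappa\cS^*(\eta_cW^M)_{(5)}-\delta([\cS^*,\eta]GW^\sharp)_{(5)}.
\end{align*}
By Lemma~\ref{lem:Y}(c), $g_0\in H^{3/2}(\T^2)\subset C^{1/2}(\T^2)$. Since $|\eta|\le Cd$ and $\bar\zeta g\in L^2$, it follows that
\begin{equation}\label{eq:pole}
\bar g-\frac{g_0(0)}{x_1+ix_2}\in L^2\quad\text{near the origin.}
\end{equation}

We show that $g_0(0)\ne0$ for a suitable $f$. As the parameters tend to zero, $W^M\to\Psi$ in a finite-dimensional space. Estimating $\|\sv\|_{\cY^{1/2}}$ from \eqref{eq:alf}, and using \eqref{eq:A} and \eqref{eq:etac}, we find
\begin{equation}\label{eq:g0}
|g_0(0)|\ge|\kappa|\big(|\cS^*(fe_1)(0)|-C_*\|f\|_{H^{1/2}}-o(1)\big)-C\delta,
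\end{equation}
where $C_*$ depends only on $\zeta$ and $\sigma$. Take $f=(\pa_2f_0)(x_\h/\ell_0)$, where $f_0\in C_c^\infty(\mathbb R^2)$ is real, even and nonzero, with $\hat f_0\ge0$. As $\ell_0\to0$ we have $\|f\|_{H^{1/2}}\to0$, whereas convergence of Riemann sums gives
\[
|\cS^*(fe_1)(0)|\longrightarrow(2\pi)^{-2}\int_{\mathbb R^2}\frac{\xi_2^2}{|\xi|}\hat f_0(\xi)\,d\xi>0.
\]
Fix $\ell_0$ small, then $\kappa\ne0$ small, and then $\delta,\nu>0$ small. By \eqref{eq:g0}, $g_0(0)\ne0$.

Finally choose a complex $\vartheta\in C_c^\infty(\mathbb R^2\setminus\{0\})$ with $g_0(0)\int\vartheta/(x_1+ix_2)=1$, and set
\[
\vartheta_\ell:=\ell^{-1}\vartheta(x_\h/\ell),\qquad\Theta_\ell:=\re(e^{5iz}\cS\vartheta_\ell).
\]
Since $\vartheta_\ell\to0$ weakly in $L^2$, \eqref{eq:pole} yields $\ip{\Theta_\ell}{W(0)}=\pi\re\int\vartheta_\ell\bar g\to\pi$. The other bounds in \eqref{eq:Theta} follow by scaling and the boundedness of the periodic Riesz transforms on $L^r$.
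\end{proof}

\section{Upper Bounds}\label{s:upper}

Let $\bar U$ be a sufficiently smooth solution of the limit system on $[0,T_0]$. Lemma~\ref{lem:app} provides an approximate solution $U^\app=\bar U+\ep U^{(1)}+\ep^2U^{(2)}$ with residual $R=O(\ep^2)$. Write
\[
w=(\tilde\rho,\tilde u,\tilde b):=U-U^\app,\qquad w^S:=(\tilde\rho,\tilde u_3),\qquad w^F:=(\tilde u_\h,\tilde b).
\]
The large operator involves only the fast variables $w^F$. Given a length scale $\lambda\in[\ep,1]$, define
\begin{gather*}
a:=\ep^\alpha,\qquad t_*:=\ep/\lambda,\qquad n:=12,\qquad D:=(\ep\pa_t,\lambda\nabla),\\
\|f\|_k:=\sum_{|\beta|\le k}\|D^\beta f\|_{L^2},\qquad[f]_k:=\|f\|_k+\|\pa_zf\|_k.
\end{gather*}
Sobolev's inequality, scaled only in the two horizontal variables, gives
\begin{equation}\label{eq:sob}
\|f\|_{L^\infty}\le C\|f\|_{L^\infty_\h H^1_z}\le C\lambda^{-1}[f]_2.
\end{equation}
Let $M:=\Lambda(1+a\lambda^{-2})$, where $\Lambda\ge1$ is a constant to be chosen. The letter $Q$ stands for quantities $CM^N$ with $N$ an absolute integer. Constants $C$ are independent of $\lambda$ and, until $\Lambda$ is fixed, also of $\Lambda$.

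\begin{thm}\label{thm:est}
Assume that $\|w(0)\|_{H^{n+3}}\le Ca$, $w^S(0)=0$ and $\nabla\cdot\tilde b(0)=0$. There are an absolute integer $N$ and a constant $c>0$ such that, if $t_*(1+a\lambda^{-2})^N\le c$, then the solution exists on $[0,t_*]$ and satisfies there
\begin{equation}\label{eq:est}
\|w\|_n+[w]_{n-2}+\|\nabla\tilde b_3\|_{n-1}\le Ca,\qquad[\tilde\rho]_{n-2}\le Qt_*a.
\end{equation}
\end{thm}

We derive estimates on any initial subinterval of $[0,t_*]$ on which
\begin{equation}\label{eq:boot}
\|w\|_n+[w]_{n-2}\le\Lambda a,\qquad\|\tilde\rho\|_{n-1}+[\tilde\rho]_{n-2}\le t_*^{1/2}a.
\end{equation}
Only finitely many quantities $Q$ occur. Hence $N$, and $c$ depending on $\Lambda$, can be chosen to make every $Qt_*^{1/2}$ as small as we please. By \eqref{eq:sob},
\begin{equation}\label{eq:sup}
\|D^\beta w\|_{L^\infty_\h H^1_z}\le C\lambda M,\qquad\|D^\beta\tilde\rho\|_{L^\infty}\le Ct_*^{1/2}\lambda M,\qquad|\beta|\le n-4.
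\end{equation}
In particular $\rho$ stays in a fixed compact subset of $(0,\infty)$, $|\ep b|\le\frac12$, and $|U|+|\nabla U|\le Q$. The equations for $\rho$ and $u_3$ have no large terms, so also $|\pa_t\rho|+|\pa_tu_3|\le Q$.

The letter $\Phi$ will denote coefficients $\Phi(t,x,w)$ that are smooth in $(t,x,\tilde\rho,\ep\tilde b)$, uniformly in the parameters, and otherwise polynomial in $(\tilde u,\tilde b)$. Products and commutators involving them are estimated in Lemma~\ref{lem:prod}. The difference $w$ satisfies
\begin{equation}\label{eq:w}
A_0(U)\pa_tw+\sum_jA_j(U)\pa_jw-\ep^{-1}\cL w=\Phi w-R.
\end{equation}
Solving repeatedly for $\ep\pa_tw$ shows that $\|(\ep\pa_t)^jw(0)\|_{H^{n+3-j}}\le Ca$. The rows for $w^S$ gain a factor $\ep$ in this process, so
\begin{equation}\label{eq:init}
[w]_n\le Ca,\qquad[w^S]_n\le C\ep a\qquad\text{at }t=0.
\end{equation}

\subsection{Static estimates for the fast variables}

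Since $\nabla\cdot\tilde b=0$, integration by parts gives
\begin{equation}\label{eq:ell}
\|\pa_z\tilde b_\h-\nabla_\h\tilde b_3\|_0^2=\|\pa_z\tilde b_\h\|_0^2+\|\nabla_\h\tilde b_3\|_0^2+2\|\pa_z\tilde b_3\|_0^2.
\end{equation}
Thus $\cL w$ controls $\pa_zw^F$ and $\nabla\tilde b_3$ in $L^2$. By \eqref{eq:w},
\[
\cL w=A_0(U)\ep\pa_tw+t_*\sum_jA_j(U)\lambda\pa_jw-\ep\Phi w+\ep R.
\]
In the rows where $\cL$ is nonzero, $A_0$ equals $1$ or $\rho^\app+\tilde\rho$. By \eqref{eq:boot} and \eqref{eq:sup}, $\|\tilde\rho\,\ep\pa_t\tilde u\|_{n-1}\le Qt_*^{1/2}a$. Together with Lemma~\ref{lem:prod} this yields
\begin{equation}\label{eq:static}
\|\pa_zw^F\|_{n-1}+\|\nabla\tilde b_3\|_{n-1}\le C\|w\|_n+Qt_*^{1/2}a,\qquad[\pa_zw^F]_{n-3}\le Qa.
\end{equation}
In particular, by \eqref{eq:sob},
\begin{equation}\label{eq:dzsup}
|\pa_zw^F|+|D\pa_zw^F|\le Q\lambda.
\end{equation}

\subsection{Dynamic estimates for the slow variables}

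Let $\dt:=\pa_t+u\cdot\nabla$. Eliminate $\nabla\cdot u$ between \eqref{eq:rho} and the third component of \eqref{eq:b}, and take the scalar product of \eqref{eq:u} with $B$. This gives the exact identities
\[
B_3\dt\rho+\rho B\cdot\nabla u_3=\ep\rho\,\dt b_3,\qquad
\rho B_3\dt u_3+p'(\rho)B\cdot\nabla\rho=-\ep\rho\,b_\h\cdot\dt u_\h.
\]
The approximate solution satisfies them up to $O(\ep^2)$. Hence
\begin{equation}\label{eq:slowsys}
\pa_tw^S+\sum_j\mathsf B_j\pa_jw^S=\Phi\,Dw^F+\Phi w+O(\ep^2),\qquad
\mathsf B_j:=u_jI+\frac{B_j}{B_3}\begin{pmatrix}0&\rho\\p'/\rho&0\end{pmatrix}.
\end{equation}
This system is symmetrized by $\operatorname{diag}(p'/\rho,\rho)$. By \eqref{eq:static} and Lemma~\ref{lem:prod}, its right side is $O(Qa)$ in both $\|\cdot\|_{n-1}$ and $[\cdot]_{n-2}$.

Apply $D^\beta$ with $|\beta|\le n-1$, and afterwards also $\pa_z$ if $|\beta|\le n-2$. The commutators with $D^\beta$ are $O(Qa)$ by Lemma~\ref{lem:prod}. The commutator with $\pa_z$ is $\sum_j(\pa_z\mathsf B_j)\pa_jD^\beta w^S$. Its term with $j=3$ is $O(Qa)$ by \eqref{eq:boot}. For $j=1,2$ we have $|\pa_z\mathsf B_j|\le Q\lambda$, by \eqref{eq:dzsup} and because $\pa_z\bar u_\h=0$ and $B_j=\ep b_j$. So these terms are $O(Qa)$ too. The energy estimate and \eqref{eq:init} therefore give
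\begin{equation}\label{eq:slow}
\|w^S\|_{n-1}+[w^S]_{n-2}\le Qt_*a.
\end{equation}

\subsection{Dynamic estimates for the full system}

For $|\beta|\le n$ put $\dot w=(\dot\rho,\dot u,\dot b):=D^\beta w$. Differentiate \eqref{eq:w}, dividing the density row by $p'/\rho$ beforehand and restoring that factor afterwards. By Lemma~\ref{lem:prod},
\begin{equation}\label{eq:dot}
A_0\pa_t\dot w+\sum_jA_j\pa_j\dot w-\ep^{-1}\cL\dot w=(0,\,-[D^\beta,\rho]\pa_t\tilde u,\,0)+O(Qa),
\end{equation}
with the remainder measured in $L^2$. The part of the commutator containing $\rho^\app$ is bounded by $C\lambda\ep^{-1}\|w\|_n=Ct_*^{-1}\|w\|_n$. By \eqref{eq:boot} and \eqref{eq:sup}, the terms in which $\tilde\rho$ carries at most $n-1$ derivatives are bounded by $C\ep^{-1}t_*^{1/2}\lambda M\Lambda a\le Qt_*^{-1/2}a$.

For $|\beta|=n$ there remains $\dot\rho\,\pa_t\tilde u$, whose vertical component is $O(Qa)$. A direct estimate of its horizontal component would produce growth exponential in $M$, which is too large for \S\ref{s:lower}. We integrate in time instead.

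\begin{lem}\label{lem:null}
Under \eqref{eq:boot}, $\big|\int_0^t\!\int\dot\rho\,\pa_t\tilde u_\h\cdot\dot u_\h\,dx\,dt'\big|\le Qt_*a^2$.
\end{lem}

\begin{proof}
Let $\pa_B:=\rho^{-1}B\cdot\nabla$. Equations \eqref{eq:rho} and \eqref{eq:b} imply that
\[
[\dt,\pa_B]=0,\qquad\int\rho\,\pa_Bf\,dx=0,\qquad\frac d{dt}\int\rho f\,dx=\int\rho\,\dt f\,dx,\qquad|\dt\rho|+|\dt B|\le Q.
\]
Set $\Xi:=\ep\rho^{-1}\dot b-\rho^{-2}\dot\rho B$. Combining the density and magnetic rows of \eqref{eq:dot} cancels $\nabla\cdot\dot u$ and gives
\begin{equation}\label{eq:Xi}
\dt\Xi=\pa_B\dot u+O(Qa).
\end{equation}
Also $\|\Xi_\h\|_0\le Q\ep a$, since $B_\h=\ep b_\h$. Define $\xi$ by $\dt\xi=\dot u_3$ and $\xi(0)=0$. Then $\dt(\Xi_3-\pa_B\xi)=O(Qa)$, and $\Xi_3(0)=O(\ep a)$ by \eqref{eq:init}. Since $\ep\le t_*$, it follows that
\[
\|\xi\|_0\le Qt_*a,\qquad\dot\rho=-\rho^2B_3^{-1}\pa_B\xi+O(Qt_*a).
\]
By \eqref{eq:sup} and \eqref{eq:dzsup}, the vector $\mathsf g:=\rho B_3^{-1}\pa_t\tilde u_\h$ satisfies $|\mathsf g|+|\pa_B\mathsf g|+\ep|\dt\mathsf g|\le Q/t_*$. Hence, up to errors $O(Qt_*a^2)$, the integral in the lemma equals successively
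\[
-\iint\rho\,(\pa_B\xi)\,\mathsf g\cdot\dot u_\h,\qquad
\iint\rho\,\xi\,\mathsf g\cdot\pa_B\dot u_\h,\qquad
\iint\rho\,\xi\,\mathsf g\cdot\dt\Xi_\h.
\]
The last of these is
\[
\int\rho\,\xi\,\mathsf g\cdot\Xi_\h\,dx\Big|_{t}-\iint\rho\,(\dot u_3\mathsf g+\xi\,\dt\mathsf g)\cdot\Xi_\h=O(Q\ep a^2)+O(Qt_*a^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
The operator $\cL$ does not contribute to the energy identity for \eqref{eq:dot}. The bounds above and \eqref{eq:init} therefore give
\[
\|w(t)\|_n^2\le Ca^2+Qt_*^{1/2}a^2+Ct_*^{-1}\int_0^t\|w\|_n^2\,dt'.
\]
When the products $Qt_*^{1/2}$ are small, Gronwall's inequality, \eqref{eq:static} and \eqref{eq:slow} yield the first estimate in \eqref{eq:est} with a constant $C_1$ independent of $\Lambda$. Fix $\Lambda$ larger than $2C_1$ and than twice the constants in \eqref{eq:init}, and then fix $c$. Both inequalities in \eqref{eq:boot} hold strictly at $t=0$ and have been improved, the second by \eqref{eq:slow}. A solution of a symmetric hyperbolic system continues as long as its Lipschitz norm is bounded and its values stay in a compact subset of the state space \cite[Ch.~2]{Ma84}. Hence the solution and the estimates extend to $[0,t_*]$.
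\end{proof}

\begin{proof}[Proof of the first two parts of Theorem~\ref{thm:main}]
Lemma~\ref{lem:prep} verifies the hypotheses on $w(0)$. Take $\lambda=\ep/T_\ep$. Then $a\lambda^{-2}\le1$, so Theorem~\ref{thm:est} applies if $T$ is small and $\ep\le T$. By \eqref{eq:sob}, $|w|+|Dw|\le Ca/\lambda\le C\min(\lambda,\ep^{\alpha/2})$. Since also $\|w\|_0\le Ca$ and $U^\app-\bar U=O(\ep)$, this proves \eqref{eq:unif} and \eqref{eq:conv}.
\end{proof}

\section{Lower Bounds}\label{s:lower}

Fix $\alpha<2$ and take $\lambda=\ep^{\alpha/2+\theta}$, so that
\[
t_*=\ep^{1-\alpha/2-\theta},\qquad a\lambda^{-2}=\ep^{-2\theta}.
\]
The exponents $N$ are absolute. Hence if $\theta$ is small, depending only on $\alpha$, then for small $\ep$ the smallness condition of Theorem~\ref{thm:est} holds and all quantities $Q$ below satisfy $Q\le t_*^{-1/2}$. Choose $J$ with $t_*^J\le\ep$, and $\gamma\le\theta/80$ so small that $t_*^{1/2}\ep^{-\gamma}\to0$. Let $\bar U$ and $W$ be given by Theorem~\ref{thm:flow}. They do not depend on $\ep$.

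Let $U_*$ have horizontal velocity $\Psi/\bar\rho(0)$ and all other components zero. The initial data are
\begin{equation}\label{eq:ex}
U^0=\bar U(0)+aU_*\quad(\alpha<1),\qquad U^0=\bar U(0)+\ep U^{(1)}(0)+aU_*\quad(1\le\alpha<2).
\end{equation}
They have the forms stated in Theorem~\ref{thm:main}. Moreover $w^S(0)=0$, and $w(0)=aU_*+o(a)$ in every Sobolev space. As in the derivation of \eqref{eq:init}, $(\ep\pa_t)^2w(0)=O(a)$ in every Sobolev space, so \eqref{eq:data} holds.

By Theorem~\ref{thm:est} the solution is smooth on $[0,t_*]$. We will bound $v:=\tilde u_\h$ from below by testing its equation against the fields of Theorem~\ref{thm:flow}. By interpolation,
\begin{equation}\label{eq:interp}
\|f\|_{\cH^{1-s}}\le C\lambda^{s-1}\|f\|_1,\qquad0<s<1.
\end{equation}

\subsection{Equation for the horizontal velocity}

\begin{lem}\label{lem:test}
For $0<s<1$ and $V\in C^1([0,t_*];\cX^s)$, the function
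\[
I_V(t):=e^{-5it/\ep}\ip{\bar\rho(\ep\pa_tv+5iv)}V
\]
satisfies $|I_V|\le Ca\lambda^{s-1}\|V\|_{C^1\cX^s}$ and
\begin{equation}\label{eq:test}
\Big|\frac{dI_V}{dt}+\frac1\ep e^{-5it/\ep}\ip v{PV}\Big|\le Qa\lambda^{s-1}\|V\|_{C^1\cX^s}.
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:est} and \eqref{eq:interp}. By \eqref{eq:est} and \eqref{eq:sob}, for $|\beta|\le2$,
\[
|D^\beta(U-\bar U)|\le Q\lambda,\qquad|D^\beta(\rho-\bar\rho)|\le C\ep+Qt_*a/\lambda\le Q\ep.
\]
These bounds allow us to replace $U$ by $\bar U$ in the coefficients of \eqref{eq:w}, at the cost of terms that are $O(Qa)$ in $\|\cdot\|_2$. Terms of the form $\bar u_3\pa_zw$ and $\bar u_\h\cdot\nabla_\h\tilde b_3$ are of that size as well. Keeping the total pressure in gradient form and using $\bar b=0$, we obtain
\begin{align*}
\bar\rho\,\pa_tv-\ep^{-1}(\pa_z\tilde b_\h-\nabla_\h\tilde b_3)&=E_1:=-\bar\rho\,\bar u_\h\cdot\nabla_\h v+\nabla_\h f_0+f_1,\\
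\pa_t\tilde b_\h-\ep^{-1}\pa_zv&=E_2:=-\bar u_\h\cdot\nabla_\h\tilde b_\h+f_2,\\
\pa_t\tilde b_3+\ep^{-1}\nabla_\h\cdot v&=f_3,
\end{align*}
where $\|f_j\|_2\le Qa$. Eliminating $\tilde b$ from the left sides gives
\begin{equation}\label{eq:wave}
\ep\pa_t(\bar\rho\,\ep\pa_tv)+Kv=\ep E,\qquad E:=\ep\pa_tE_1+\pa_zE_2-\nabla_\h f_3.
\end{equation}
The field $E$ is a sum of terms
\[
f,\qquad\pa_zf,\qquad\nabla_\h f\ \ (f\text{ scalar}),\qquad\chi\,\pa_jf\ \ (j=1,2),
\]
where $\|f\|_1\le Qa$ and $\chi$ is a fixed smooth function vanishing on $Z\times\T$. In the last type $f$ is $\ep\pa_tv$, $\ep v$ or $\pa_z\tilde b_\h$. For the first three types, move the derivative onto $V$ and use the definition of $\cX^s$. For the last, Lemma~\ref{lem:Y}(b) gives $|\ip{\chi\pa_jf}V|\le\|\pa_jf\|_{\cH^{-s}}\|\chi V\|_{\cH^s}\le C\|f\|_{\cH^{1-s}}\|V\|_{\cY^s}$. Hence $|\ip EV|\le Qa\lambda^{s-1}\|V\|_{\cX^s}$. Finally, \eqref{eq:wave} implies that
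\[
e^{5it/\ep}\frac{dI_V}{dt}=-\frac1\ep\ip v{PV}+\ip{E+5i(\pa_t\bar\rho)v}V+\ip{\bar\rho(\ep\pa_tv+5iv)}{\pa_tV},
\]
and \eqref{eq:test} follows from \eqref{eq:interp}.
\end{proof}

\subsection{Concentration near the resonant field lines}

We first show that $\ip v{\bar\rho W}$ oscillates coherently with amplitude comparable to $a$. We then show that, after averaging in time, this oscillation is detected by a test field that is small in $L^r$ for $r<2$.

\begin{proof}[Proof of the sharpness part of Theorem~\ref{thm:main}]
Define $\av f:=t_*^{-1}\int_0^{t_*}e^{-5it/\ep}f(t)\,dt$. Since $\ep/t_*=\lambda$, integration by parts and \eqref{eq:interp} give, for any field $\Gamma$,
\begin{equation}\label{eq:parts}
\av\ip{\ep\pa_tv}\Gamma=5i\av\ip v\Gamma+O\big(a\lambda^{1-\gamma}\|\Gamma\|_{C^1\cH^{-\gamma}}\big).
\end{equation}
By \eqref{eq:ex} and $\ip W\Psi=1$ we have $\im I_W(0)=5a+o(a)$. Lemma~\ref{lem:test} with $s=1-\gamma$ shows that
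\[
|I_W(t)-I_W(0)|\le Ca\,\ep^{-1}t_*^{J+1}+Qa\,t_*\lambda^{-\gamma}=o(a).
\]
Taking the mean of $I_W$ over $[0,t_*]$ and using \eqref{eq:parts} with $\Gamma=\bar\rho W$ yields
\begin{equation}\label{eq:coh}
|\av\ip v{\bar\rho W}|\ge\tfrac12a-o(a).
\end{equation}

Set $\ell:=\lambda^{1-8\gamma}$. Let $\chi_\ell$ be a smooth function of $d/\ell$ that equals $1$ for $d\le\ell$ and $0$ for $d\ge2\ell$. Split $\bar\rho W=F+\Gamma$, where
\[
F:=(1-\chi_\ell)\bar\rho W-\mathsf c(t)\Theta_\ell,\qquad\Gamma:=\chi_\ell\bar\rho W+\mathsf c(t)\Theta_\ell,\qquad
\mathsf c(t):=\frac{\ip{(1-\chi_\ell)\bar\rho W}W}{\ip{\Theta_\ell}W}.
\]
Then $\ip FW=0$. By Lemma~\ref{lem:Y}(a), $d^\gamma W$ and $d^\gamma\pa_tW$ are bounded in $L^2$, so the numerator of $\mathsf c$ and its derivative are $O(\ell^{-2\gamma})$. By \eqref{eq:Theta} the denominator is bounded away from zero at $t=0$ and has derivative $O(\ell^{-\gamma})$. As $t_*\ell^{-\gamma}\to0$, we obtain
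\[
|\mathsf c|\le C\ell^{-2\gamma},\qquad|\mathsf c'|\le C\ell^{-3\gamma}\qquad\text{on }[0,t_*].
\]

The function $(1-\chi_\ell)/\zeta$ is $O(\ell^{-\gamma})$ in $L^2$ and $O(\ell^{-1})$ in $H^1$, hence $O(\ell^{-1/2-2\gamma})$ in $H^{1/2+\gamma}$. Since $\zeta\bar\rho W\in C^1\cH^{1-\gamma}$, the product estimate in \eqref{eq:hardy} and \eqref{eq:Theta} give
\[
\|F\|_{C^1\cH^{1/2}}\le C\ell^{-1/2-3\gamma}\le C\lambda^{-1/2+\gamma}.
\]
Let $V$ be the solution of $PV=F$ from Theorem~\ref{thm:flow}. Integrating \eqref{eq:test} with $s=\frac12$ shows that
\[
|\av\ip vF|\le C\lambda(1+Qt_*)\,a\lambda^{-1/2}\|F\|_{C^1\cH^{1/2}}\le Ca\lambda^\gamma=o(a).
\]
Combine this with \eqref{eq:coh}, and then use \eqref{eq:parts} and $\|\Gamma\|_{C^1\cH^{-\gamma}}\le C\lambda^{-1/2}$. For small $\ep$ this gives
\begin{equation}\label{eq:detect}
|\av\ip v\Gamma|\ge\tfrac13a,\qquad|\av\ip{\ep\pa_tv}\Gamma|\ge a.
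\end{equation}

Let $2<q<\infty$ satisfy $10\gamma<1-2/q$, and let $q'$ be the dual exponent. H\"older's inequality gives $\|\chi_\ell W\|_{L^{q'}}\le C\ell^{1-2/q-\gamma}\|d^\gamma W\|_{L^2}$. With \eqref{eq:Theta},
\[
\|\Gamma\|_{L^{q'}}\le C\ell^{1-2/q-2\gamma}\le C\lambda^{1-2/q-10\gamma}.
\]
Therefore \eqref{eq:detect} implies that
\begin{equation}\label{eq:Lq}
\min\Big(\sup_{t\le t_*}\|v\|_{L^q},\ \lambda\int_0^{t_*}\|\pa_tv\|_{L^q}\,dt\Big)\ge c\,a\,\lambda^{-1+2/q+10\gamma}.
\end{equation}
The function $u_\h-v=u_\h^\app$ is bounded in $C^1$. For $\alpha=0$, \eqref{eq:Lq} thus proves the assertion about $L^q$, on taking $\gamma$ small enough for the given $q$.

Now take $q=16/\theta$. Since $\lambda\ge\ep$, the right side of \eqref{eq:Lq} is at least $ca\lambda^{-1}\ep^{\theta/4}$. Hence $\int_0^{t_*}\|\pa_tv\|_{L^\infty}\,dt\ge c\ep^{-7\theta/4}$, which gives the second inequality in \eqref{eq:sharp}. For the first, integrate $|v|^2$ over a horizontal disc of radius $\|v\|_{L^\infty}/(2\|v\|_{W^{1,\infty}})$ about a maximum point. This gives
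\[
\|v\|_{L^\infty}^2\le C\|v\|_{W^{1,\infty}}\sup_z\|v\|_{L^2(\T^2)}\le C\|v\|_{W^{1,\infty}}[v]_0\le Ca\|v\|_{W^{1,\infty}}.
\]
So $\sup_t\|v\|_{W^{1,\infty}}\ge ca\lambda^{-2}\ep^{\theta/2}=c\ep^{-3\theta/2}$. On the other hand $\|v\|_{L^\infty}\le Ca/\lambda\le C\ep^{-\theta}$. The first inequality in \eqref{eq:sharp} follows for small $\ep$.
\end{proof}

\appendix
\section{Approximate Solution and Initial Data}

The nonzero eigenvalues of $\cL$ are $\pm ik_3$ and $\pm i(|k|^2+k_3^2)^{1/2}$, which have modulus at least one. Hence $\cL^{-1}$ is bounded on $(I-\PP)H^j$ for every $j$. Elements of that space have zero $\rho$ and $u_3$ components and a divergence-free magnetic component. The description of $\ker\cL$ used in \eqref{eq:lim} follows from \eqref{eq:ell}.

For $U$ bounded in $H^m$ with density bounded below,
\begin{equation}\label{eq:PAP}
\|V\|_{H^j}\le C\big(\|\PP A_0(U)V\|_{H^j}+\|(I-\PP)V\|_{H^j}\big),\qquad0\le j\le m.
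\end{equation}
It suffices to check this when $V=\PP V$. Then $\ip{A_0\pa^\beta V}{\pa^\beta V}=\ip{\pa^\beta\PP A_0V-[\pa^\beta,A_0]V}{\pa^\beta V}$, and induction on $|\beta|$ applies.

The same proof works, uniformly, for Fourier truncations of $\PP$. So for the Galerkin approximations of $\PP\cN(\bar U)=0$, estimate \eqref{eq:PAP} bounds the time derivative in $H^{m-1}$ in terms of the solution in $H^m$. The usual symmetric hyperbolic energy estimates then give a unique local solution of the limit system, with time of existence and bounds depending only on $C_0$. They also solve its inhomogeneous linearization on the same interval.

In the rest of this appendix, bounds hold in Sobolev norms of any prescribed order once $m$ is large enough, since each step loses a fixed number of derivatives.

\begin{lem}\label{lem:app}
Given a solution $\bar U$ of the limit system, there are $U^{(1)},U^{(2)}$, bounded together with their space and time derivatives, such that $U^\app=\bar U+\ep U^{(1)}+\ep^2U^{(2)}$ satisfies
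\[
R:=\cN(U^\app)-\ep^{-1}\cL U^\app=O(\ep^2),\qquad\nabla\cdot b^\app=0,\qquad\PP U^\app(0)=\bar U(0).
\]
The bound on $R$ holds for its space and time derivatives as well.
\end{lem}

\begin{proof}
Set $(I-\PP)U^{(1)}=\cL^{-1}\cN(\bar U)$. Determine $\PP U^{(1)}$ from the linear equation $\PP\cN'(\bar U)U^{(1)}=0$ with zero initial value, and set $U^{(2)}=\cL^{-1}\cN'(\bar U)U^{(1)}$. Then $R=\cN(U^\app)-\cN(\bar U)-\ep\cN'(\bar U)U^{(1)}=O(\ep^2)$.

The magnetic component of $\cN(U)$ has divergence $\pa_t\nabla\cdot b+\nabla\cdot(u\nabla\cdot b)$. Hence $\nabla\cdot\bar b$, and then $\nabla\cdot b^{(1)}$, solve homogeneous continuity equations with zero data. Finally, $U^{(2)}$ lies in the range of $I-\PP$.
\end{proof}

\begin{lem}\label{lem:prep}
If \eqref{eq:data} holds and $\bar U(0)=\PP U^0$, then $w(0)=O(a)$ and $w^S(0)=0$, where $a=\ep^\alpha$.
\end{lem}

\begin{proof}
The second claim holds because $\PP w(0)=0$. All quantities below are evaluated at $t=0$. From \eqref{eq:gen}, $\ep\pa_tU$, $\pa_t\rho$ and $\PP A_0\pa_tU$ are $O(1)$. Since $A_0$ depends only on $\rho$, the time derivative of \eqref{eq:gen} gives
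\begin{equation}\label{eq:prep}
\|(I-\PP)\pa_tU\|_{H^j}\le C\ep\big(\|\pa_t^2U\|_{H^j}+\|\pa_tU\|_{H^{j+1}}\big)\le Ca/\ep+C\ep\|\pa_tU\|_{H^{j+1}}.
\end{equation}
By \eqref{eq:PAP}, $\pa_tU=O(1+a/\ep)$. Insert this into \eqref{eq:prep} and into $U-\bar U=\ep\cL^{-1}\cN(U)$. Since $\ep^2\le a\le1$, both $(I-\PP)\pa_tU$ and $U-\bar U$ are $O(a/\ep)$.

Now $A_0(U)=A_0(\bar U)$, because the initial densities agree. Subtracting the equations $\PP\cN(U)=0$ and $\PP\cN(\bar U)=0$ and using \eqref{eq:PAP} therefore gives $\pa_t(U-\bar U)=O(a/\ep)$. Hence
\[
U-\bar U-\ep U^{(1)}=\ep\cL^{-1}\big(\cN(U)-\cN(\bar U)\big)=O(a).\qedhere
\]
\end{proof}

\section{Calculus Inequalities}

We use the fractional Hardy inequality and the Sobolev product rule in two dimensions \cite[Ch.~2]{BCD11}, transferred to $\T^2$ by a partition of unity:
\begin{equation}\label{eq:hardy}
\|d^{-s}f\|_{L^2}\le C\|f\|_{H^s}\quad(0\le s<1),\qquad
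\|fg\|_{H^{s_1+s_2-1}}\le C\|f\|_{H^{s_1}}\|g\|_{H^{s_2}}\quad(0<s_1,s_2<1).
\end{equation}

\begin{lem}\label{lem:Y}
Let $0<s<1$.
\begin{enumerate}
\item[(a)] On complex-valued functions, multiplication by $\zeta$ is an isomorphism from $\cY^s$ onto $\cH^s$. Every $V\in\cY^s$ is a function with $\|d^{1-s}V\|_{L^2}\le C\|V\|_{\cY^s}$, and its pairing with $\cH^{1-s}$ is an absolutely convergent integral.
\item[(b)] If $\chi\in C^2(\T^3)$ vanishes on $Z\times\T$ then $\|\chi V\|_{\cH^s}\le C\|\chi\|_{C^2}\|V\|_{\cY^s}$.
\item[(c)] For smooth $f$ and all real $r$, the commutators $[\cS,f]$ and $[\cS^*,f]$ map $\cH^r$ to $\cH^{r+1}$, and $\cS^*f\cS-f$ maps $\cH^r$ to $\cH^{r+2}$. In particular $\cS$, $\cS^*$ and $\Pi$ are bounded on $\cY^s$.
\end{enumerate}
\end{lem}

\begin{proof}
The variable $z$ is only a parameter, so we work on $\T^2$. If $\zeta V=0$ then $V$ is supported in the finite set $Z$, and so vanishes because $s-1>-1$. Conversely let $F\in H^s$. By \eqref{eq:hardy},
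\[
\int|F\phi/\zeta|\le C\|d^{-s}F\|_{L^2}\|d^{s-1}\phi\|_{L^2}\le C\|F\|_{H^s}\|\phi\|_{H^{1-s}},
\]
so $F/\zeta\in H^{s-1}$. The function $\mathsf m=\bar\zeta/\zeta$ obeys $|\mathsf m(x)-\mathsf m(x')|\le C\min(1,|x-x'|/d(x))$. Therefore
\[
\int\frac{|\mathsf m(x)-\mathsf m(x')|^2}{|x-x'|^{2+2s}}\,dx'\le Cd(x)^{-2s}.
\]
The difference-quotient form of the $H^s$ norm and \eqref{eq:hardy} now show that $\mathsf mF\in H^s$. Thus $F/\zeta\in\cY^s$, which proves (a).

For (b), $\re\zeta$ and $\im\zeta$ are local coordinates near each point of $Z$. Hence $\chi=\chi_1\zeta+\chi_2\bar\zeta$ with $\chi_j\in C^1$, and $C^1$ functions are multipliers of $H^s$.

For (c), write $\langle k\rangle=1+|k|$. The symbol satisfies $|\mathsf s(k)-\mathsf s(k')|\le C\langle k-k'\rangle/\langle k\rangle$. For nonzero $k,k'$,
\[
1-\overline{\mathsf s(k)}\cdot\mathsf s(k')=\frac12\Big|\frac k{|k|}-\frac{k'}{|k'|}\Big|^2\le C\frac{\langle k-k'\rangle^2}{\langle k\rangle^2},
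\]
and the corresponding bound on the modulus is trivial if $k$ or $k'$ is zero. Up to signs and conjugation, the Fourier kernels of the three operators are these differences times $\hat f(k-k')$. Young's inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:prod}
Under \eqref{eq:boot}, every coefficient $\Phi$ of \S\ref{s:upper} satisfies
\begin{gather*}
\|\Phi w\|_n+\|\Phi Dw\|_{n-1}\le Qa,\qquad[\Phi f]_k\le Q[f]_k\quad(k\le n-2),\\
\big\|[D^\beta,\Phi]\nabla w\big\|_0\le Qa\quad(|\beta|\le n),\qquad
\big[\,[D^\beta,\Phi]\nabla w\,\big]_0\le Qa\quad(|\beta|\le n-2).
\end{gather*}
\end{lem}

\begin{proof}
Expand by the chain and Leibniz rules. The derivatives of $\Phi$, evaluated at $w$, are $O(Q)$ in $L^\infty_\h H^1_z$. That space is an algebra, and it acts by multiplication on $L^2$ and on $L^2_\h H^1_z$. Each product contains at most $n+1=13$ derivatives, so at most one factor has order greater than $n-4=8$.

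For the first estimate, put the factor $D^{\beta'}w$ of highest order in $L^2$ and bound the others by \eqref{eq:sup}. For the second, put the derivative of $f$ in $L^2_\h H^1_z$, unless a factor $D^{\beta'}w$ with $|\beta'|>8$ occurs. In that case $f$ carries at most one derivative, and we use \eqref{eq:sob} for $f$ together with $\Lambda a/\lambda\le M$.

In the commutators write $\nabla w=\lambda^{-1}(\lambda\nabla w)$. At least one $D$ falls on $\Phi$. If it acts on the explicit $(t,x)$ dependence, it gives a factor $\lambda$ or $\ep\le\lambda$. Otherwise it creates an additional factor $D^{\beta'}w$, and every such factor other than the highest is $O(\lambda M)$ by \eqref{eq:sup}. In both cases the factor $\lambda^{-1}$ is cancelled. The highest factor has order at most $|\beta|$ and is bounded by \eqref{eq:boot}.
\end{proof}

\end{document}
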